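\documentclass[paper=a4,english]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\declaretheorem[name=Theorem,numberlike=equation]{thm}
\declaretheorem[name=Proposition,numberlike=equation]{prop}
\declaretheorem[name=Lemma,numberlike=equation,style=definition]{lemma}
\declaretheorem[name=Remark,numberlike=equation,style=remark]{rem}
\declaretheorem[name=Example,numberlike=equation,style=remark]{ex}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
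\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Coker}{Coker}

\title{Torus Actions on Moduli Spaces of Super Stable Maps via Reparametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Keßler, Sheshmani and Yau: the moduli spaces of super stable maps of genus zero and fixed tree type into a Kähler manifold carry smooth \(\C^*\)-actions that fix exactly the reduced space and are compatible with gluing.
We let the torus act by reparametrization of the domain, so that all evaluation maps are invariant.
A linear gauge condition on each component replaces the superconformal group by \(\SL_2(\C)\), which commutes with the torus.
The weights on the normal bundle are \(\pm1\), and an example shows that they cannot in general all be equal to \(1\).
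\end{abstract}

\section{Introduction}

Super stable maps of genus zero were introduced by \citet{KSY19,KSY20} as trees of maps from the super Riemann surface \(\PP^{1|1}\) to an almost Kähler manifold; see \citet{BHR25} for an algebraic counterpart.
For Kähler targets, the main theorem of \citet{KSY23} provides torus actions on their moduli spaces that have the classical moduli spaces as fixed loci.
These actions motivate the definition of super Gromov--Witten invariants by localization in \citet{KSY23b}.
The purpose of this article is a short proof of that theorem.

Let \(M\) be a super Riemann surface and \(A\in H_2(N)\) a homology class of the target \(N\).
The super \(J\)-holomorphic curves \(\Phi\colon M\to N\) of class \(A\), that is, the solutions of \(\overline{D}_J\Phi=0\), form a moduli space \(\cM(A)\) inside a split supermanifold \(\hat{\cH}\) of maps.
We first reprove the preparatory theorem of \citet{KSY23}:

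\begin{restatable*}{thm}{SplitTheorem}\label{thm:split}
Let \(N\) be Kähler and let the gravitino of \(M\) vanish.
If \(\cM(A)\) is smoothly obstructed, then the split atlas of \(\hat{\cH}\) induces a split atlas of \(\cM(A)\).
More precisely, \(\cM(A)=\Split\cN_A\), where \(\cN_A\) is the complex vector bundle over the classical moduli space \(M(A)\) with fibers \(H^0(S^\vee\otimes_\C\varphi^*TN)\), and \(S\) is the spinor bundle.
\end{restatable*}

A super stable map modeled on a marked tree \(T\) has a super \(J\)-holomorphic curve \(\PP^{1|1}\to N\) of class \(A_\alpha\) at each vertex \(\alpha\), and adjacent curves take the same value at their common node.
Dividing by the group \(G\) of superconformal automorphisms at each vertex gives the moduli space \(\cM_T=\cM_T(\{A_\alpha\})\).
The main theorem is the following; the invariance of the evaluation maps is an addition to the original statement.

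\begin{restatable*}{thm}{TorusTheorem}\label{thm:torus}
Let \(N\) be Kähler, \(T\) a \(k\)-marked tree and \(\{A_\alpha\}\) a partition of \(A\in H_2(N)\) for which \(\cM_T\) is a quotient superorbifold.
\begin{enumerate}
\item\label{item:action}
There is a smooth \(\C^*\)-action on \(\cM_T\) whose fixed points are exactly the reduced points.
It leaves the evaluation maps at all marked points invariant.
\item\label{item:gluing}
Suppose that \(T\) is obtained from a \((k_1+1)\)-marked tree \(T_1\) and a \((k_2+1)\)-marked tree \(T_2\) by joining their last markings to an edge, and give \(T_1\), \(T_2\) the restricted partitions.
Then \(\cM_{T_1}\) and \(\cM_{T_2}\) carry actions as in~\ref{item:action} such that the gluing map
\[
gl\colon \cM_{T_1}\times_N\cM_{T_2}\to\cM_T
\]
is equivariant for the diagonal action on the fiber product.
\end{enumerate}
\end{restatable*}

The proof rests on two observations.
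First, a super \(J\)-holomorphic curve in a Kähler manifold is just a holomorphic map \(\Phi=\varphi(z)+\theta\psi(z)\).
Hence the automorphisms \(\rho_t(z,\theta)=(z,t\theta)\) act on marked curves by reparametrization, although they are not superconformal.
They multiply the odd coordinates of the special points by \(t\) and \(\psi\) by \(t^{-1}\), and like all reparametrizations they preserve the values of \(\Phi\) at the special points.
Second, only the two odd directions of \(G\) prevent this action from passing to the quotient.
By stability these directions act freely, so a linear gauge condition removes them.
What remains of \(G\) is \(\SL_2(\C)\), which commutes with \(\rho_t\).

The argument of \citet{KSY23} computes the action of \(G\) with explicit matrices and builds separate presentations for \(\cM_{0,k}\), \(\cM_{0,k}(A)\) and \(\cM_{0,1}(A)\).
We need only the first derivative of the action, and we use none of the results of that paper.
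We do take from it the plan of passing to a subgroup of \(G\) that commutes with the torus.
The gauge in which two odd coordinates vanish is used there too, and is standard in superstring theory, see \citet{W12}.
Factoring a super Lie group into its reduced group and an odd part is classical, see \citet{Ko83}.
The general splitting theorem of \citet{Ba79} and its equivariant version in \citet{Ma26} are not needed.

Our action differs from the one in \citet[Section~4]{KSY23}, which multiplies both \(\theta\) and \(\psi\) by \(t\).
That action turns \(\varphi+\theta\psi\) into \(\varphi+t^2\theta\psi\), so it need not preserve the matching conditions on a non-constant component with three or more nodes.
The theorem itself prescribes no weights, and Example~\ref{ex:weights} shows that its gluing statement becomes false if the torus is required to act on the normal bundle with weight one.

Section~\ref{sec:split} contains the proof of Theorem~\ref{thm:split}.
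In Section~\ref{sec:reparam} we fix the gauge on a single component.
Section~\ref{sec:torus} deduces Theorem~\ref{thm:torus} and discusses the weights.

\section{Splitting the space of super \texorpdfstring{\(J\)}{J}-holomorphic curves}\label{sec:split}

This section recalls a criterion for a morphism of supermanifolds to be invertible and applies it to \(\cM(A)\).
From now on \(N\) is Kähler.

\subsection{Normal bundles and split models}

Supermanifolds are smooth and real, \(B\) denotes a superpoint \(\R^{0|r}\), and \(X(B)\) is the set of \(B\)-points of \(X\).
The \(\R^{0|1}\)-points of \(X\) are its odd tangent vectors.
They form the normal bundle \(\cN_X\) of the reduced manifold \(X_\red\).

A vector bundle \(E\to X_0\) defines the split supermanifold \(\Split E=(X_0,\bigwedge E^\vee)\).
Its \(B\)-points are pairs \((x,e)\) with \(x\in X_0(B)\) and \(e\) an odd section of \(x^*E\).
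Such a point is \emph{reduced} if \(e=0\).
Bundle maps induce morphisms of split supermanifolds.
In particular, a Lie group acting on \(E\) by bundle maps acts on \(\Split E\), and invariant subbundles give invariant subsupermanifolds.

We use the inverse function theorem in the following well-known form.

\begin{lemma}\label{lem:inverse}
A morphism \(X\to X'\) of finite-dimensional supermanifolds is an isomorphism if it induces a diffeomorphism \(X_\red\to X'_\red\) and an isomorphism \(\cN_X\to\cN_{X'}\).
\end{lemma}
\begin{proof}
The powers of the ideal of nilpotents filter \(\cO_X\) in finitely many steps, with quotients \(\bigwedge^j\cN_X^\vee\), and likewise for \(X'\).
The morphism is an isomorphism on these quotients, hence on the structure sheaves.
\end{proof}

\subsection{Holomorphic maps}

As in \citet[Section~2.2]{KSY23}, \(M\) is a super Riemann surface over a point, so \(M=\Split S\) for a holomorphic spinor bundle \(S\) on a compact Riemann surface \(\Sigma\).
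The maps \(\Phi\colon M\times B\to N\) are the \(B\)-points of a Fréchet supermanifold \(\cH\).
They are determined by component fields \((\varphi,\psi,F)\), and \(F=0\) for super \(J\)-holomorphic curves, see \citet[Section~3.2 and Corollary~2.5.3]{KSY19}.
By definition, \(\hat{\cH}\) is the locus \(F=0\) with the charts \((\xi,\zeta)\) given by \(\varphi=\exp\xi\) and \(\psi=(d\exp)_\xi\zeta\).
These charts form a split atlas, because \(\varphi\) depends only on \(\xi\) and \(\psi\) is linear in \(\zeta\).

The space \(\cM(A)\) is called smoothly obstructed if it is a finite-dimensional subsupermanifold of \(\cH\) whose tangent spaces are the kernels of the linearized equation.
Only the first of these two conditions is used below.

\SplitTheorem
\begin{proof}
In superconformal coordinates \((z,\theta)\) on \(M\) and holomorphic coordinates on \(N\), the equation \(\overline{D}_J\Phi=0\) reads \(\overline{D}\Phi^a=0\) with \(\overline{D}=\partial_{\bar\theta}+\bar\theta\partial_{\bar z}\).
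Since \(\overline{D}{}^2=\partial_{\bar z}\), it says that \(\Phi\) is holomorphic, as observed in \citet{KSY19}:
\[
\Phi^a=\varphi^a(z)+\theta\psi^a(z).
\]
As \(\theta^2=0\), a holomorphic change of coordinates \(f\) on \(N\) turns this into \(f(\varphi)+\theta\,df_\varphi(\psi)\).
So the \(B\)-points of \(\cM(A)\) are exactly the pairs of a holomorphic map \(\varphi\colon\Sigma\times B\to N\) of class \(A\) and an odd holomorphic section \(\psi\) of \(S^\vee\otimes_\C\varphi^*TN\).

Let \(\cN_A\) be the normal bundle of \(M(A)=\cM(A)_\red\).
Taking \(B=\R^{0|1}\) shows that its fibers are the complex vector spaces \(H^0(S^\vee\otimes_\C\varphi^*TN)\).
Choose local coordinates \(x\mapsto\varphi_x\) on \(M(A)\) and a real frame \(\psi_{j,x}\) of \(\cN_A\).
Both are smooth in \((x,z)\), because \(\cM(A)\) is a subsupermanifold of \(\cH\).
Let \((x,\eta^j)\) be the corresponding coordinates on \(\Split\cN_A\).
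Then
\begin{equation}\label{eq:family}
\Phi=\varphi_x(z)+\theta\sum_j\eta^j\psi_{j,x}(z)
\end{equation}
is a smooth family of holomorphic maps that does not depend on the choices.
It defines a morphism \(\Split\cN_A\to\cM(A)\) which is the identity on reduced manifolds and on normal bundles.
By Lemma~\ref{lem:inverse} this is an isomorphism.

The family~\eqref{eq:family} has the component fields \((\varphi_x,\sum_j\eta^j\psi_{j,x},0)\).
Thus, in the charts of \(\hat{\cH}\), \(\xi\) depends only on \(x\) and \(\zeta\) is linear in \(\eta\).
This says that the split atlas \((x,\eta)\) is induced by that of \(\hat{\cH}\).
\end{proof}

\section{Reparametrizations of \texorpdfstring{\(\PP^{1|1}\)}{P1|1}}\label{sec:reparam}

In this section we treat one component of a stable map.
Thus \(M=\PP^{1|1}=\Split S\) with \(S=\cO(1)\).
We fix a number \(n\geq0\) of special points and a class \(A\) such that \(\cM(A)\) is smoothly obstructed.
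We assume stability, that is, \(A\neq0\) or \(n\geq3\).

\subsection{The superconformal group and the torus}

We need two classical facts about the super Lie group \(G\) of superconformal automorphisms of \(\PP^{1|1}\), see \citet{CR88} and \citet[Chapter~2]{Mn91}.
Its reduced group is \(G_0=\SL_2(\C)\), acting through its standard action on the line bundle \(S\).
Its odd tangent space at the identity is \(H^0(S)\), where \(s\in H^0(S)\) corresponds to the automorphism
\begin{equation}\label{eq:susy}
(z,\theta)\mapsto\bigl(z+\theta\lambda s(z),\ \theta+\lambda s(z)\bigr)
\end{equation}
over the base \(\R^{0|1}\) with coordinate \(\lambda\).

Scalar multiplication on \(S\) defines holomorphic automorphisms \(\rho_t(z,\theta)=(z,t\theta)\) for \(t\in\C^*\).
They commute with \(G_0\).

Let \(Z_n\subset(\PP^{1|1})^n\) be the open set of tuples with distinct reductions, and put \(X=Z_n\times\cM(A)\).
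Since \(\cM(A)\) consists of all holomorphic maps of class \(A\), both \(G\) and \(\C^*\) act on \(X\) by
\[
g\cdot(z_1,\dots,z_n,\Phi)=(gz_1,\dots,gz_n,\Phi\circ g^{-1}).
\]
Evidently, \emph{the evaluation maps \(\ev_i=\Phi(z_i)\) are invariant under both groups.}

Write the points of \(X_0=X_\red\) as \((p_1,\dots,p_n,\varphi)\).
By Theorem~\ref{thm:split},
\[
X=\Split E,\qquad E=E^+\oplus E^-,\qquad E^+=\bigoplus_{i=1}^n p_i^*S,\qquad E^-=\cN_A.
\]
The family~\eqref{eq:family} is natural under automorphisms of the line bundle \(S\).
Hence the action of \(G_0\times\C^*\) on \(X\) comes from a smooth action by complex linear bundle maps on \(E^+\) and \(E^-\).
Here \(\rho_t\) is the identity on \(X_0\) and multiplies \(E^\pm\) by \(t^{\pm1}\).

The inverse of~\eqref{eq:susy} pulls \(\varphi(z)\) back to \(\varphi(z)-\theta\lambda s(z)\varphi'(z)\).
So the derivative of the \(G\)-action in the odd directions is the \(G_0\)-equivariant bundle map
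\[
\sigma\colon X_0\times H^0(S)\to E,\qquad
\sigma(s)=\bigl(s(p_1),\dots,s(p_n),-\langle s,d\varphi\rangle\bigr),
\]
where \(s\) is contracted with \(d\varphi\) by means of \(T\PP^1=S\otimes S\).

\subsection{A slice for the odd directions}

We now choose a complement to the image of \(\sigma\).
For components with fewer than two special points we use a standard fact.

\begin{lemma}\label{lem:proper}
If \(A\neq0\), then \(G_0\) acts properly on \(M(A)\).
\end{lemma}
\begin{proof}
Suppose that \(\varphi_\nu\to\varphi\) and \(\varphi_\nu\circ g_\nu\to\tilde\varphi\) in \(M(A)\), while \(g_\nu\) leaves every compact subset of \(G_0\).
By the singular value decomposition, a subsequence of the Möbius transformations \(g_\nu\) converges to a constant away from one point.
Then \(\tilde\varphi\) is constant, contradicting \(A\neq0\).
\end{proof}

\begin{lemma}\label{lem:complement}
The map \(\sigma\) is injective, and its image has a \(G_0\times\C^*\)-invariant complement \(K\subset E\).
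\end{lemma}
\begin{proof}
Let \(n\geq2\).
Evaluation of sections of \(\cO(1)\) at two distinct points is an isomorphism.
So we can take for \(K\) the sum of all summands of \(E\) except \(p_1^*S\) and \(p_2^*S\).

Let \(n\leq1\).
Then \(A\neq0\), so \(d\varphi\) has finitely many zeros and \(s\mapsto\langle s,d\varphi\rangle\) is injective.
The images form a \(G_0\)-invariant subbundle \(V\subset\cN_A\).
A manifold with a proper action of a Lie group has an invariant Riemannian metric \citep[Theorem~4.3.1]{P61}.
By Lemma~\ref{lem:proper} this applies to the total space of \(\cN_A\).
Restricting to vertical vectors along the zero section and averaging over \(J\) gives a \(G_0\)-invariant Hermitian metric on the bundle \(\cN_A\).
Take \(K=E^+\oplus V^\perp\).

In both cases \(K\) is the sum of \(G_0\)-invariant complex subbundles of \(E^+\) and \(E^-\), so it is also \(\C^*\)-invariant.
\end{proof}

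Thus \(Y=\Split K\) is a \(G_0\times\C^*\)-invariant subsupermanifold of \(X\) with \(Y_\red=X_0\).
Let \(U\subset G\) be the purely odd subsupermanifold obtained by setting the even coordinates to zero in a chart centered at the identity.
Its tangent space is \(H^0(S)\).

\begin{prop}\label{prop:slice}
\leavevmode
\begin{enumerate}
\item\label{item:product}
The multiplication \(U\times G_0\to G\) and the action \(U\times Y\to X\) are isomorphisms.
\item\label{item:fixed}
If \(y\in Y(B)\) satisfies \(\rho_2y=gy\) for some \(g\in G_0(B)\), then \(y\) is reduced.
\end{enumerate}
\end{prop}
\begin{proof}
Both maps in~\ref{item:product} are the identity on reduced manifolds.
On odd tangent spaces, the first is a right translation and the second is \((s,e)\mapsto\sigma(s)+e\), which is bijective by Lemma~\ref{lem:complement}.
Now apply Lemma~\ref{lem:inverse}.

For~\ref{item:fixed}, write \(y=(x,e^++e^-)\).
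Then \(gx=x\), so \(g\) acts on the free \(\cO_B\)-module of sections of \(x^*E^\pm\), and \(ge^\pm=2^{\pm1}e^\pm\).
Modulo nilpotents, \(g\) is an element of the isotropy group of \(x_\red\).
This group is compact, by Lemma~\ref{lem:proper} if \(A\neq0\), and because it lies in \(\{\pm1\}\) if \(n\geq3\).
Its elements therefore have eigenvalues of modulus one.
Hence \(g-2^{\pm1}\) is invertible and \(e^\pm=0\).
\end{proof}

\section{The torus action for a fixed tree type}\label{sec:torus}

In Section~\ref{ssec:proof} we take the product of the slices over the vertices of the tree and prove the main theorem.
Section~\ref{ssec:weights}, which is not needed for the proof, explains why weights of both signs occur.

\subsection{Torus action on \texorpdfstring{\(\cM_T\)}{MT}}\label{ssec:proof}

We first spell out the terms of the theorem.
Let \(T\) be a stable marked tree with \(d\) edges and classes \(A_\alpha\).
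The special points of a vertex \(\alpha\) are its \(n_\alpha\) markings and nodes.
Put
\[
X^T=\prod_\alpha Z_{n_\alpha}\times\cM(A_\alpha),\qquad G^T=\prod_\alpha G.
\]
Let \(\ev^T\colon X^T\to N^{2d}\) be the evaluation on both sides of every node, and \(\Delta^T\subset N^{2d}\) the locus where the two sides agree.
Then
\[
\cM_T=P_T/G^T,\qquad P_T=(\ev^T)^{-1}(\Delta^T).
\]
That \(\cM_T\) is a \emph{quotient superorbifold} refers to the construction in \citet[Theorem~4.3.1]{KSY20}: the spaces \(\cM(A_\alpha)\) are finite-dimensional subsupermanifolds of \(\cH\), and \(\ev^T\) is transversal to \(\Delta^T\).
One may restrict throughout to invariant open subsets, such as that of simple maps, without changing the proof.

The superorbifold \(\cM_T\) is the Morita equivalence class of the groupoid \(G^T\ltimes P_T\).
Let \(H\subset G^T\) be a super Lie subgroup and \(Q\subset P_T\) an \(H\)-invariant subsupermanifold.
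By the definition of Morita equivalence, \(\cM_T=Q/H\) if the action \(G^T\times Q\to P_T\) is a surjective submersion under which the preimage of \(Q\) is \(H\times Q\).
As in \citet{KSY23}, a torus action on \(\cM_T\) is given by a smooth action on such a \(Q\) that commutes with \(H\).
A \(B\)-point of \(\cM_T\) is \emph{reduced} if it has a reduced representative in \(X^T(B)\).
So the theorem identifies the fixed locus with the classical moduli space, the space of \(\R^{0|0}\)-points of \(\cM_T\).

\TorusTheorem
\begin{proof}
Choose a slice \(Y_\alpha\) as in Section~\ref{sec:reparam} at every vertex.
Write \(Y^T\), \(U^T\) and \(G_0^T\) for the products over all vertices, and put \(Q_T=P_T\cap Y^T\).
By Proposition~\ref{prop:slice}\ref{item:product} we have \(X^T\cong U^T\times Y^T\).
The map \(\ev^T\) is \(G^T\)-invariant, so it does not depend on the factor \(U^T\).
Hence its restriction to \(Y^T\) is transversal to \(\Delta^T\), the intersection \(Q_T\) is a supermanifold, and
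\[
P_T\cong U^T\times Q_T,\qquad G^T\cong U^T\times G_0^T.
\]
Under these identifications the action \(G^T\times Q_T\to P_T\) becomes \((u,g,y)\mapsto(u,gy)\).
This is a surjective submersion, and the preimage of \(Q_T=\{1\}\times Q_T\) is \(G_0^T\times Q_T\).
Therefore
\[
\cM_T=Q_T/G_0^T.
\]

Let \(t\in\C^*\) act on every factor of \(Y^T\) by \(\rho_t\).
This action commutes with \(G_0^T\) and leaves all evaluation maps invariant.
In particular it preserves \(Q_T\), and so it defines a smooth action on \(\cM_T\).
Reduced \(B\)-points of \(P_T\) lie in \(Q_T\) and are fixed.
Conversely, if the class of \(y\in Q_T(B)\) is fixed, then \(\rho_2y\in G_0^T(B)y\).
Proposition~\ref{prop:slice}\ref{item:fixed}, applied at each vertex, shows that \(y\) is reduced.
This proves~\ref{item:action}.

The trees \(T_1\) and \(T_2\) together have the same vertices, classes and special points as \(T\), so we can use the same slices \(Y_\alpha\) for them.
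Transversality served only to make \(P_T\) and \(Q_T\) supermanifolds, and every other step above holds on \(B\)-points.
We thus obtain actions as in~\ref{item:action} on \(\cM_{T_1}\) and \(\cM_{T_2}\) without further hypotheses, and they are smooth wherever these spaces are quotient superorbifolds.
The evaluation maps are invariant, so the torus acts diagonally on the fiber product.
Finally,
\[
Q_{T_1}\times_NQ_{T_2}=Q_T,\qquad G_0^{T_1}\times G_0^{T_2}=G_0^T,
\]
with the same torus action on both sides, and in these presentations \(gl\) is the identity.
This proves~\ref{item:gluing}.
\end{proof}

\begin{rem}
Since \(N\) has no odd directions, an \(\R^{0|1}\)-point of \(Y^T\) lies in \(Q_T\) as soon as its reduction does.
The normal bundle of the fixed locus is therefore presented by \(\bigoplus_\alpha K_\alpha\cong\bigoplus_\alpha\Coker\sigma_\alpha\).
This is the bundle described in \citet{KSY23}, and it does not depend on the slices.
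The torus acts on \(K_\alpha\cap E_\alpha^\pm\) with weight \(\pm1\).
\end{rem}

\subsection{Weights on the normal bundle}\label{ssec:weights}

The following example shows that one cannot, in the generality of Theorem~\ref{thm:torus}, ask the torus to act on the normal bundles by scalar multiplication.
It makes no claim about special targets such as projective spaces.

\begin{ex}\label{ex:weights}
Let \(N\) be the blow-up of \(\PP^2\), with coordinates \([a:b:c]\), in the four points \([\pm1:\pm1:1]\).
The strict transforms \(L_1,L_2\) of the lines \(b=\pm c\) and \(L_3,L_4\) of the lines \(a=\pm c\) are \((-1)\)-curves.
The first two meet transversally in \([1:0:0]\) and the last two in \([0:1:0]\).

Let \(T_1\) have a root with one marked point, whose class \(\ell\) is that of a general line.
Attach two vertices of class zero to the root.
To the first attach two leaves of classes \([L_1]\) and \([L_2]\), and to the second two leaves of classes \([L_3]\) and \([L_4]\).
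Let \(T_2\) be a single vertex of class zero with three marked points, and let \(T\) be the glued tree.

The hypotheses of Theorem~\ref{thm:torus} hold for all three trees.
Indeed, \(\cM(0)=N\), and \(\cM(\ell)\) is open in the supermanifold of maps of degree one to \(\PP^2\).
For a map of class \([L_i]\), the pullback of \(\cO(L_i)\) to \(\PP^{1|1}\times B\) is filtered by copies of \(\cO(-1)\) and \(\cO(-2)\), so it has no non-zero sections.
Hence the map factors through \(L_i\), and \(\cM([L_i])\) is the supermanifold of maps of degree one to \(L_i\).
The edge evaluation maps are transversal, because the two pairs of curves meet transversally and the values of a parametrized line at two points can be moved independently.

At every reduced point of \(\cM_{T_1}\) the root maps onto the line \(c=0\), and the marked point is not mapped to \([0:1:0]\).
So \(f=\ev^*(c/a)\) is a nilpotent function on \(\cM_{T_1}\).
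It is not zero.
Over \(\R^{0|2}\) with coordinates \(\eta_1,\eta_2\), take the root map
\[
[Z_1:Z_2:\Theta]\mapsto[Z_1:Z_2:\Theta\eta_1]
\]
with nodes \([1:0:0]\), \([0:1:0]\) and marked point \([1:1:\eta_2]\), and take classical maps at the other vertices.
At this point \(f=\eta_2\eta_1\).

Now consider any torus actions on \(\cM_{T_1}\) and \(\cM_{T_2}\) that fix the reduced points and whose product preserves the fiber product.
Each \(B\)-point \(m\) of \(\cM_{T_1}\) is matched by a reduced \(B\)-point \(m'\) of \(\cM_{T_2}\), namely the constant map with value \(\ev(m)\) and marked points \(0,1,\infty\).
Hence \(\ev(tm)=\ev(tm')=\ev(m')=\ev(m)\), and \(f\) is invariant.
The leading term of \(f\) is a non-zero section of the \(j\)-th exterior power of the conormal bundle for some \(j>0\).
If the torus acted on the normal bundle by scalar multiplication, a real number \(t>1\) would multiply this term by \(t^j\neq1\), a contradiction.
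\end{ex}

\end{document}
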